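\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\MP}{M_{\rm Pl}}
\newcommand{\GeV}{\,{\rm GeV}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\curl}{\nabla\!\times\!}

\begin{document}

\title{The Highest Scale of Spontaneous Lorentz Breaking}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gauging the ghost condensate raises the allowed scale of spontaneous Lorentz
breaking by many orders of magnitude. We ask whether still more degrees of
freedom can raise it again. For every stable two-derivative theory in which
tensor fields break boosts and leave rotations unbroken, we prove
\[
(4+4\gamma+\alpha_1)\,(1+4\pi G_N F^2)\le 8c_T^2 .
\]
Here $F$ is the decay constant of the boost Goldstone bosons, $\gamma$ and
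$\alpha_1$ are post-Newtonian parameters, and $c_T$ is the largest helicity-2
speed. The number, spins and couplings of the extra fields are arbitrary. A
second inequality involves $\alpha_2$ and the sound speed. Both are sharp. If
the graviton is the only light helicity-2 mode, solar system data give
$F\lesssim2\times10^{16}\GeV$. We then show that this limit can be evaded by
breaking rotations and locking them to an internal symmetry. We construct a
theory of this kind with positive energy, no subluminal modes, $c_T=1$, and all
ten post-Newtonian parameters equal to those of general relativity.
Nucleosynthesis allows $F\simeq5\times10^{17}\GeV$ in this theory. We do not
compute its strong-field constraints, which may be much tighter.
\end{abstract}

\section{Introduction}

If Lorentz invariance is spontaneously broken, it is natural to suspect that
this happens near the Planck scale. Gravity makes that hard to arrange. The
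Goldstone bosons of broken boosts mix with the metric, and the mixing grows with
the symmetry breaking scale. Tests of gravity therefore limit the scale even
when the Lorentz-breaking sector has no direct coupling to matter.

The limit is known to depend on the field content. In ghost condensation it is
about $100\GeV$ \cite{ghost}. Cheng, Luty, Mukohyama and Thaler \cite{CLMT}
gauged the shift symmetry of that model with a coupling $g$ and obtained
$M\lesssim{\rm Min}(10^{12}\GeV,\,g^2\,10^{15}\GeV)$. The first number came
from black hole accretion and the second from a direction-dependent
gravitational force. At low energies their model is Einstein-aether theory
\cite{JM}, which has since been studied in great detail. It has stationary black
holes \cite{EJ}, and accretion no longer figures among its constraints. Its
preferred-frame parameters $\alpha_1$ and $\alpha_2$ can both be tuned to zero
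\cite{FJ}, but only by changing the speed of gravitational waves, which GW170817
forbids \cite{GW}. In terms of the Goldstone decay constant $F\simeq M/g$, the
present limit is $F\lesssim1.2\times10^{16}\GeV$ from the solar system
\cite{OMW}, and about half of this from pulsars \cite{Gupta}. See
Refs.~\cite{Vaglio,KKS} for the current status. The khronometric limit
\cite{BPS} is similarly constrained.

Each of these bounds concerns one Lagrangian. Adding a gauge field gained ten or
more orders of magnitude, so one may hope that more fields would cancel the
remaining preferred-frame effects. In this paper we determine when such a
cancellation is possible. First, we show that it cannot happen if rotations are
unbroken. Stable fields can only strengthen the Newtonian force and weaken the
gravitomagnetic force, and the ratio of the two then bounds $F$. Second, we find
the form that the $g^2$ suppression of Ref.~\cite{CLMT} takes with any number of
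extra scalars and vectors. Third, we construct a stable theory with broken
rotations in which the cancellation is exact at first post-Newtonian order, for
$F$ of order the Planck mass.

Our method descends from the classic use of positive residues in the exchange
amplitude between conserved sources \cite{vDV}. The two symmetry breaking
patterns are the type I and type II framids of Ref.~\cite{zoo}. A gravitating
aether with a spatial frame was considered in Ref.~\cite{Kohler}. The
post-Newtonian parameters of general relativity have also been reproduced in
$U(1)$-extended Ho\v{r}ava gravity \cite{LMWZ}, which uses a preferred foliation
and a non-dynamical gauge field. Our model needs neither. To our knowledge the
two inequalities and the model are new.

In Sec.~\ref{sec:eft} we set up the general effective theory. In
Sec.~\ref{sec:bounds} we derive the bounds and compare them with observation.
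The model with broken rotations is the subject of Sec.~\ref{sec:model}, and we
conclude in Sec.~\ref{sec:concl}. The appendices relate our conventions to the
literature and treat the nonlinear terms.

\section{Lorentz Violation with Arbitrary Field Content}
\label{sec:eft}

\subsection{The Effective Theory}

We use signature $(-+++)$ and make three assumptions.
\begin{enumerate}
\item[(i)] The Lagrangian is a local, generally covariant function of the metric
and finitely many bosonic tensor fields, with at most two derivatives in each
term. Matter couples minimally to the metric and to nothing else.
\item[(ii)] There is a flat vacuum in which the tensors are constant. It is
invariant under the rotations of some frame, but not under boosts.
\item[(iii)] This vacuum is stable, in the sense defined in Sec.~\ref{sec:stab}.
\end{enumerate}
The tensors may have masses, non-minimal couplings to curvature, and couplings
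that violate parity or time reversal.

We choose variables as in the coset construction \cite{CCWZ}. In the space of
field values at a point, pick a rotation-invariant complement to the three
directions generated by boosting the vacuum. By the inverse function theorem,
every nearby field value is uniquely a boost of the vacuum value plus an element
$\psi$ of this complement. The boost defines a unit timelike vector $u^\mu$. The
remaining fields $\psi$ are spatial tensors with respect to $u^\mu$, and they
vanish in the vacuum.

At $\psi=0$ the Lagrangian depends only on $g_{\mu\nu}$ and $u^\mu$. Up to total
derivatives it must then have the Einstein-aether form \cite{JM,twist}
\begin{equation}
\cL\big|_{\psi=0}=\frac{Z_0}{2}R+\frac{Z_T-Z_0}{2}\,\sigma^2
-\frac{Z_C-Z_0}{3}\,\theta^2+\frac{F^2}{2}\,a^2-\frac{\kappa}{2}\,\varpi^2 ,
\label{L0}
\end{equation}
where $\sigma_{\mu\nu}$, $\theta$, $a_\mu$ and $\varpi_{\mu\nu}$ are the shear,
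expansion, acceleration and twist of $u^\mu$. (The one parity-odd term is a
total derivative.) Setting $\psi=0$ is generally \emph{not} a consistent
truncation. We will use it only to construct trial configurations.

Equation~(\ref{L0}) defines the scale of Lorentz breaking. A uniform boost of
the vacuum with rapidity $\eta(t)$ has Lagrangian $\frac12F^2\dot\eta^2$ at
quadratic order, so $F$ is the analog of the pion decay constant. It does not
depend on the normalization of the fields or on the choice of complement. We set
\begin{equation}
\MP^2=\frac1{8\pi G_N},\qquad f=\frac{F^2}{2\MP^2}=4\pi G_NF^2 ,
\end{equation}
where $G_N$ is the measured Newton constant.

\subsection{Linear Theory}

For wavevector $\vec k\ne0$ we can fix the gauge algebraically so that
\begin{equation}
ds^2=-(1+2\Phi)dt^2+2(n_i+\partial_iB)\,dt\,dx^i
+\big[(1-2\Psi)\delta_{ij}+t_{ij}\big]dx^idx^j,\qquad u_i=v_i ,
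\end{equation}
with $n_i$ and $v_i$ transverse and $t_{ij}$ transverse and traceless. Let
$b=\nabla^2B$. A product $XY$ of Fourier amplitudes will mean ${\rm Re}\,X^*Y$,
summed over polarizations. Then
\begin{equation}
a_i=\dot v_i+\partial_i\Phi,\quad \theta=-3\dot\Psi-b,\quad
\sigma^2=\tfrac23b^2+\tfrac12k^2(v-n)^2+\tfrac14\dot t^{\,2},\quad
\varpi^2=\tfrac12k^2v^2 .
\end{equation}
We add a conserved source with $\rho=T^{00}$, $j_i=T^{0i}$ and $S=T^{ii}$. The
transverse and longitudinal parts of $j_i$ are $j_T$ and $j_L$. At $\psi=0$ the
quadratic Lagrangians for helicity 2, 1 and 0 are
\begin{align}
\cL_{(2)}&=\tfrac18\big(Z_T\dot t^{\,2}-Z_0k^2t^2\big)+\tfrac12t_{ij}T^{ij},
\label{h2}\\
\cL_{(1)}&=\tfrac14k^2\big[Z_0n^2+(Z_T-Z_0)(v-n)^2-\kappa v^2\big]
+\tfrac12F^2\dot v^2+nj_T,\label{h1}\\
\cL_{(0)}&=\tfrac13Z_Tb^2-\tfrac13Z_C\theta^2+Jb
+k^2\big(Z_0\Psi^2-2Z_0\Phi\Psi+\tfrac12F^2\Phi^2\big)-\rho\Phi-S\Psi .
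\label{h0}
\end{align}
Here $J=-\dot\rho/k^2$, so that $J^2=j_L^2/k^2$.

Every other quadratic term contains $\psi$. It is either quadratic in $\psi$, or
it is $\psi$ times a component of $\nabla u$, $\nabla\nabla u$ or the curvature.
After integrating by parts, no field carries more than one time derivative, and
$\Phi$, $b$ and $n$ carry none. These three are therefore auxiliary fields, and
the terms quadratic in them are the ones displayed above.

The Lagrangian evaluated on the solution is the exchange amplitude
$\cA=\frac14h_{\mu\nu}T^{\mu\nu}$. In the parametrized post-Newtonian (PPN)
formalism it is
\begin{equation}
\cA=\frac{1}{4\MP^2k^2}\Big[\rho^2+2\gamma\rho S-4\Delta_Tj_T^2-3\Delta_Lj_L^2
+\cdots\Big],\label{amp}
\end{equation}
where the omitted terms are of fourth order in velocities, and
\begin{equation}
\Delta_T=\frac{4+4\gamma+\alpha_1}{8},\qquad
\Delta_L=\frac{2+4\gamma+\alpha_1-2\alpha_2}{6}\label{Deltas}
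\end{equation}
(see App.~\ref{app:lit}). Both equal 1 in general relativity, and $\Delta_T$ is
the strength of frame dragging. If the theory contains mass scales, the static
response to $\rho$ and to $j_T$ defines $G_N$ and $\Delta_T$ at each $k$.

\subsection{Stability}
\label{sec:stab}

We assume that $F^2$, $Z_T$ and $Z_C-Z_T$ are nonzero, so that $\Phi$, $n$ and
$b$ can be eliminated by their own equations. In each helicity sector this
leaves a reduced Lagrangian for the remaining fields $Y$. At frequency $\omega$,
\begin{equation}
\cL_{\rm red}[Y]=-\tfrac12Y^\dagger\sD(\omega)Y+{\rm Re}\,Y^\dagger q+\cL_c,
\qquad \sD(\omega)=\sW-\omega\mathsf B-\omega^2\sK .
\end{equation}
The matrices are Hermitian, $q$ is linear in the source, and $\cL_c$ is
quadratic in the source. The conserved energy of free fluctuations is
$\frac12(\dot Y^\dagger\sK\dot Y+Y^\dagger\sW Y)$. We call the vacuum
\emph{stable} at wavevector $\vec k$ if this energy is positive definite, that
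is, if $\sK>0$ and $\sW>0$. This condition includes the mixing with gravity, and
no coupling is assumed to be small.\footnote{Maxwell fields can be included.
First remove any mixing $\vec E\cdot\vec a$ by a shift
$A_\mu\to A_\mu+{\rm const}\cdot u_\mu$, and define $F$ after the shift. Then
$A_0$ does not mix with $\Phi$ or $b$ and can be eliminated along with them. It
vanishes when the other $\psi$ do.}

Stability has two consequences that we will use repeatedly. First,
$\sD(\omega)>0$ for small $\omega$, so the solution maximizes the reduced
Lagrangian:
\begin{equation}
\cA\ \ge\ \cL_{\rm red}[Y]\qquad\mbox{for every trial }Y .\label{var}
\end{equation}
Second, let $c$ be the largest phase velocity $|\omega|/k$ of the modes in a
given sector. For real $|\omega|>ck$ the matrix $\sD$ is nonsingular. It is
negative definite at large $|\omega|$, and hence throughout this range. Adding
the inequalities $\sD(ck)\le0$ and $\sD(-ck)\le0$ gives
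\begin{equation}
\sW\le c^2k^2\,\sK .\label{speed}
\end{equation}
We write $c_T$ and $c_S$ for this velocity in the helicity-2 and helicity-0
sectors.

\section{Bounds on the Scale of Lorentz Breaking}
\label{sec:bounds}

\subsection{Frame Dragging}

We now show that assumptions (i)--(iii) imply $G_N>0$, $F^2>0$ and
\begin{equation}
\boxed{\ \Delta_T\le\frac{c_T^2}{1+f}\ }\label{A}
\end{equation}
at every $k$ at which the vacuum is stable. Each helicity sector supplies one
step.

For helicity 2, evaluate $\sK$ and $\sW$ on a configuration with $\psi=0$.
Positivity and Eqs.~(\ref{h2}) and (\ref{speed}) give
\begin{equation}
Z_T>0,\qquad 0<Z_0\le c_T^2Z_T .\label{s1}
\end{equation}

For helicity 1, eliminating $n$ from Eq.~(\ref{h1}) does not affect the
$\dot v^2$ term, so $\sK>0$ requires $F^2>0$. Now take a static current and the
trial configuration $v=\psi=0$. The Lagrangian is $\frac14Z_Tk^2n^2+nj_T$, and
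eliminating $n$ gives $\cA\ge-j_T^2/(Z_Tk^2)$. By Eq.~(\ref{amp}),
\begin{equation}
\MP^{-2}\,\Delta_T\le Z_T^{-1} .\label{s2}
\end{equation}
The exchange of stable fields is attractive, so it can only reduce the
gravitomagnetic repulsion of parallel currents.

For helicity 0, take a static density with $S=0$, and trial configurations with
$\psi=0$. Then $b=0$, and eliminating $\Phi$ from Eq.~(\ref{h0}) gives
\begin{equation}
\cU(\Psi)=Z_0k^2\Psi^2-\frac{(2Z_0k^2\Psi+\rho)^2}{2F^2k^2}.\label{U}
\end{equation}
The coefficient of $\Psi^2$ is $-k^2Z_0(2Z_0-F^2)/F^2$. It is negative because
$\sW>0$, so $Z_0>F^2/2$. The maximum of $\cU$ over $\Psi$ is
$\rho^2/[4k^2(Z_0-F^2/2)]$. By Eq.~(\ref{var}) this is a lower bound on
$\cA=\rho^2/(4\MP^2k^2)$, and therefore
\begin{equation}
0<\MP^2\le Z_0-\tfrac12F^2 .\label{s3}
\end{equation}

Equations~(\ref{s1}) and (\ref{s3}) give $\MP^2(1+f)\le Z_0\le c_T^2Z_T$.
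Together with Eq.~(\ref{s2}), this yields
\begin{equation}
\Delta_T\ \le\ y\ \le\ \frac{c_T^2}{1+f},\qquad y\equiv\frac{\MP^2}{Z_T},
\label{chain}
\end{equation}
which proves Eq.~(\ref{A}).

In particular, no theory in this class has $\gamma=1$, $\alpha_1=0$ and $c_T=1$.
The Goldstone kinetic term strengthens the Newtonian force relative to the
gravitomagnetic one, and additional stable fields can only push the ratio
further the same way.

\subsection{Slow Modes}
\label{sec:slow}

The bound of Ref.~\cite{CLMT} is stronger at small $g$ because the scalar mode
is then slow. This effect also has a general form. Suppose, in addition to
(i)--(iii), that every quadratic term has exactly two derivatives, and that
$\psi$ consists of any number of spatial scalars $\varphi$ and spatial vectors
$V$. Then $c_T^2=Z_0/Z_T$, and we will show that
\begin{equation}
\boxed{\ \Delta_L\le\frac{c_T^2}{1+f}
-\frac{(1+f-c_T^2)^2}{3c_S^2\,f(1+f)}\ }\label{B}
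\end{equation}

Consider the helicity-0 sector with $S=0$. All vectors in this sector are
parallel to $\vec k$. Rotation invariance then requires the number of spatial
derivatives plus the number of vector fields ($V$ or the shift) in each term to
be even. Since each term has two derivatives, the number of time derivatives
plus the number of vector fields is even as well. It follows that $\cA(\omega)$
is even in $\omega$, and that the static solution $Y_0$ has $V=0$.

For $V=0$ the Lagrangian is a sum of two parts. One contains $\Phi$, $\Psi$ and
$\varphi$ with no time derivatives. Eliminating $\Phi$ from it gives
\begin{equation}
\cU(Y)=\cA(0)-\tfrac12(Y-Y_0)^\dagger\sW(Y-Y_0),\label{UY}
\end{equation}
which reduces to Eq.~(\ref{U}) at $\varphi=0$. A scalar cannot couple linearly
to the shear, so the other part is $\frac13Z_Tb^2+Jb+Q(\theta,\dot\varphi)$ for
some quadratic form $Q$. We remove its source by the shift
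\begin{equation}
b\to b-\frac{3J}{2Z_T},\qquad \Psi\to\Psi+\Psi_*,\qquad
\Psi_*=-\frac{\rho}{2Z_Tk^2}.
\end{equation}
This leaves $\theta$ unchanged, because $\dot\Psi_*=J/2Z_T$. Let $Y_*$ be the
configuration with $\Psi=\Psi_*$ and $\psi=0$. Eliminating $b$ and returning to
the original variables, we find for $V=0$
\begin{equation}
\cL_{\rm red}[Y]=\cU(Y)-\frac{3J^2}{4Z_T}
+\frac{\omega^2}{2}(Y-Y_*)^\dagger\sK(Y-Y_*).\label{split}
\end{equation}

Now use $Y_0$ as the trial configuration in Eq.~(\ref{var}). Applying
Eq.~(\ref{speed}) and then Eq.~(\ref{UY}), we obtain
\begin{equation}
\cA(\omega)\ge\cA(0)-\frac{3J^2}{4Z_T}
+\frac{\omega^2}{c_S^2k^2}\big[\cA(0)-\cU(Y_*)\big].
\end{equation}
The point of this step is that $Y_*$ has $\psi=0$, so the unknown couplings have
dropped out. From Eq.~(\ref{U}),
\begin{equation}
\cU(Y_*)=\frac{\rho^2}{4\MP^2k^2}\left[c_T^2\,y-\frac{(1-c_T^2)^2}{f}\right].
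\end{equation}
Comparing the $\omega^2$ terms with Eq.~(\ref{amp}), and using
$j_L^2=\omega^2\rho^2/k^2$, gives
\begin{equation}
\Delta_L\le y-\frac1{3c_S^2}\left[1-c_T^2\,y+\frac{(1-c_T^2)^2}{f}\right].
\end{equation}
The right-hand side increases with $y$, so we may replace $y$ by its upper bound
in Eq.~(\ref{chain}). The bracket then equals $(1+f-c_T^2)^2/[f(1+f)]$, which
proves Eq.~(\ref{B}).

Both bounds are sharp. If there are no fields $\psi$, the helicity-2 and
helicity-0 steps are all equalities, so Einstein-aether theory saturates
Eq.~(\ref{B}) for all stable couplings. It saturates Eq.~(\ref{A}) when $c_T=1$,
since $v$ is then not sourced. For other $c_T$ it does so in the khronometric
limit $\kappa\to\infty$. These statements are checked against the known PPN
parameters in App.~\ref{app:lit}.

\subsection{Observational Constraints}

To compare with data, we assume that the graviton is the only light helicity-2
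mode, and that the PPN expansion applies in the solar system. The second
condition requires that there is no nonlinear screening, that no mass scale is
comparable to an inverse orbital radius, and that all gapless modes are much
faster than our velocity of about $10^{-3}$ in the preferred frame. As usual we
identify that frame with the rest frame of the microwave background.

GW170817 gives $|c_T-1|\lesssim3\times10^{-15}$ \cite{GW}, so we may set
$c_T=1$. To first order in the deviations from general relativity,
Eqs.~(\ref{A}) and (\ref{B}) become
\begin{equation}
\frac{F^2}{\MP^2}\le D,\qquad
\frac{F^2}{\MP^2}\le\frac{4D+2\alpha_2}{3+c_S^{-2}},\qquad
D\equiv(1-\gamma)-\frac{\alpha_1}{4}.\label{lin}
\end{equation}
Cassini gives $\gamma-1=(2.1\pm2.3)\times10^{-5}$ \cite{Cassini}, and lunar
laser ranging gives $\alpha_1=(-8\pm9)\times10^{-5}$ \cite{LLR}. Adding the
errors in quadrature, $D=(-0.1\pm3.2)\times10^{-5}$. The solar spin limit
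$|\alpha_2|<4\times10^{-7}$ \cite{Nordtvedt} makes $\alpha_2$ negligible in
Eq.~(\ref{lin}). At two standard deviations,
\begin{equation}
F\lesssim{\rm Min}\big(2\times10^{16}\GeV,\ c_S\cdot4\times10^{16}\GeV\big),
\label{number}
\end{equation}
where the second entry assumes the conditions of Sec.~\ref{sec:slow}.

For a particular Lagrangian one can do somewhat better, because $\gamma$ and
$\alpha_1$ are then related and the structure of neutron stars can be computed.
Equation~(\ref{number}) needs no such information. It shows that no choice of
extra fields in this class can raise the solar system limit of Einstein-aether
theory by more than about a factor of two.

Some theories lie outside assumptions (i)--(iii). These include theories with
instantaneous constraints, and theories with a rolling scalar that serves as a
clock, such as the ungauged ghost condensate. They also include theories that
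break rotations, to which we now turn.

\section{Breaking Rotations}
\label{sec:model}

The proof of Eq.~(\ref{A}) relied on the fact that a single coefficient $Z_0$
multiplies both the gradient energy of the graviton and the $\Phi\Psi$ mixing.
This is a consequence of local rotation invariance. If the order parameter also
picks out three spatial axes, the two coefficients become independent. The
vacuum is still isotropic if a rotation of the axes can be undone by an internal
symmetry.

\subsection{The Model}

The fields are an orthonormal frame $(u,e_1,e_2,e_3)$, which also determines the
metric, and a scalar $\varphi$. We impose a global $O(3)$ symmetry acting on the
$e_I$, a shift symmetry of $\varphi$, and $u\to-u$. These forbid masses and
one-derivative terms. Besides $\theta$ and $\varpi$ we use
\begin{equation}
\begin{aligned}
a_I&=e_I\cdot\nabla_uu, &\qquad
A_I&=-\tfrac12\,e_J\cdot\nabla_{e_J}e_I,\\
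\Omega_K&=\tfrac12\epsilon_{IJK}\,e_J\cdot\nabla_ue_I, &
\nu&=\tfrac12\epsilon_{IJK}\,e_K\cdot\nabla_{e_I}e_J ,
\end{aligned}
\end{equation}
together with $\varphi_I=e_I^\mu\partial_\mu\varphi$ and
$\dot\varphi=u^\mu\partial_\mu\varphi$. The Lagrangian is
\begin{equation}
\begin{aligned}
\cL=\frac{M^2}{2}\Big\{R&+\lambda\big[(a_I-A_I)^2-4(A_I-\varphi_I)^2
-2\theta^2-4\varpi^2-\nu^2\big]\\
&+\epsilon\big[\Omega_I^2+A_I^2-2a_IA_I\big]+\epsilon'\dot\varphi^2\Big\},
\end{aligned}\label{model}
\end{equation}
with
\begin{equation}
0<\lambda\le\tfrac25,\qquad 0<\epsilon\le\tfrac14\lambda,\qquad
\epsilon'=3\epsilon-\frac{\epsilon^2}{2\lambda}.\label{range}
\end{equation}
Matter is minimally coupled. Flat space with a constant frame and constant
$\varphi$ is a solution, and the boost decay constant is $F^2=\lambda M^2$.

We will show that throughout the range (\ref{range}) the vacuum is stable, no
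mode is slower than light, $c_T=1$, and all PPN parameters take their values in
general relativity. The last two properties come from the choice of couplings
and are not enforced by a symmetry. The same is true of $c_T=1$ in
Einstein-aether theory.

To linearize, write the spatial components of the frame as
$e_I^j=\delta_{Ij}-\frac12h_{Ij}+\epsilon_{Ijk}r_k$, where $r_k$ are the
rotational Goldstone bosons. In the gauge of Sec.~\ref{sec:eft},
\begin{equation}
\vec A=\nabla\Psi-\tfrac12\curl\vec r,\qquad
\vec\Omega=\dot{\vec r}+\tfrac12\curl\vec n,\qquad \nu=\nabla\cdot\vec r .
\end{equation}
These formulas explain the form of the model. The term $(a-A)^2$ gives the boost
Goldstone bosons their kinetic energy. In a Newtonian field it reduces to
$[\nabla(\Phi-\Psi)]^2$, which vanishes on the solution of general relativity.
By itself this term would give $\vec r$ a negative gradient energy. The term
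$(A-\varphi_I)^2$ corrects the sign, and it leaves the Newtonian field unchanged
because $\varphi$ can follow $\Psi$.

\subsection{Spectrum}

None of the new terms contains $t_{ij}$ at quadratic order. The helicity-2
sector is therefore that of general relativity, and $c_T=1$.

For helicity 1,
\begin{equation}
\begin{aligned}
\frac{2\cL}{M^2}={}&\frac{2+\epsilon}{4}k^2n^2
+\epsilon\,\dot{\vec r}\cdot\curl\vec n+\epsilon\dot r^2+\lambda\dot v^2
+(\lambda+\epsilon)\,\dot{\vec v}\cdot\curl\vec r\\
&-\frac{3\lambda-\epsilon}{4}k^2r^2-2\lambda k^2v^2 .
\end{aligned}\label{m1}
\end{equation}
Eliminating $n$ changes the coefficient of $\dot r^2$ to
$\tilde\epsilon=2\epsilon/(2+\epsilon)$, so $\sK$ and $\sW$ are diagonal and
positive. The speeds obey
\begin{equation}
\lambda(2-c^2)\left(\frac{3\lambda-\epsilon}{4}-\tilde\epsilon c^2\right)
=\frac{(\lambda+\epsilon)^2}{4}\,c^2 .
\end{equation}
For $c^2\le1$ the left side is at least $7\lambda^2/16$ and the right side is at
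most $25\lambda^2/64$. Both roots therefore have $c>1$.

The longitudinal part of $\vec r$ decouples, with
$2\cL/M^2=\epsilon\dot r_L^2-\lambda k^2r_L^2$. It has positive energy and
$c^2=\lambda/\epsilon\ge4$.

The rest of the helicity-0 sector is
\begin{equation}
\begin{aligned}
\frac{2\cL}{M^2}={}&\tfrac23b^2-\big(\tfrac23+2\lambda\big)\theta^2
+\epsilon'\dot\varphi^2\\
&+k^2\big[(2+\epsilon)(\Psi^2-2\Phi\Psi)+\lambda(\Phi-\Psi)^2
-4\lambda(\Psi-\varphi)^2\big].
\end{aligned}\label{m0}
\end{equation}
Eliminating $b$ and $\Phi$ gives
\begin{equation}
\frac{2\cL}{M^2}=\Big(6+\frac2\lambda\Big)\dot\Psi^2+\epsilon'\dot\varphi^2
-k^2\left[\frac{(2+\epsilon)(2+\epsilon+\lambda)}{\lambda}\Psi^2
+4\lambda(\Psi-\varphi)^2\right].\label{m0red}
\end{equation}
Since $0<\epsilon'\le3\lambda/4$, the energy is positive. Both speeds are at
least 1 if $\sW\ge k^2\sK$. Minimizing over $\varphi$ shows that
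\[
4\lambda(\Psi-\varphi)^2-\epsilon'\varphi^2
\ge-\frac{4\lambda\epsilon'}{4\lambda-\epsilon'}\Psi^2\ge-\lambda\Psi^2 .
\]
It is therefore enough that $4/\lambda+2-\lambda\ge6+2/\lambda$, which holds for
$\lambda\le2/5$.

In total there are nine modes: two gravitons, six Goldstone bosons of the
Lorentz group, and $\varphi$. Each has positive energy and a finite speed
$c\ge1$. In particular, cosmic rays emit no gravitational \v{C}erenkov radiation
\cite{EMS}.

\subsection{Modification of Gravity}

Add the source terms of Eq.~(\ref{h0}) to Eq.~(\ref{m0}). For a static density
the solution is
\begin{equation}
\Phi=\Psi=\varphi=-\frac{\rho}{2\MP^2k^2},\qquad
\MP^2=\Big(1+\frac\epsilon2\Big)M^2 ,\label{static}
\end{equation}
so $\gamma=1$. For a static current, $n$ decouples from $v$ and $r$ in
Eq.~(\ref{m1}). Its Lagrangian is $\frac14\MP^2k^2n^2+nj_T$, so $\Delta_T=1$.

To find $\Delta_L$, note that Eq.~(\ref{split}) holds for $Y=(\Psi,\varphi)$,
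with $Z_T=M^2$ and $y=1+\epsilon/2$. The static solution is a stationary point
of $\cU$, so the $\omega^2$ term in $\cA$ is obtained exactly by evaluating
Eq.~(\ref{split}) on it. Using $\Psi_*=y\Psi_0$ and the kinetic terms in
Eq.~(\ref{m0red}), we get
\begin{equation}
-3\Delta_L=-3y+\frac1{2y}\left[\Big(6+\frac2\lambda\Big)\frac{\epsilon^2}{4}
+\epsilon'\right].
\end{equation}
Our choice of $\epsilon'$ makes the bracket equal to $3\epsilon y$, and hence
$\Delta_L=1$. By Eq.~(\ref{Deltas}),
\begin{equation}
\gamma=1,\qquad\alpha_1=\alpha_2=0,\qquad c_T=1,\qquad
\frac{F^2}{\MP^2}=\frac{\lambda}{1+\epsilon/2}.
\end{equation}
This violates Eq.~(\ref{A}), so the assumption of unbroken rotations cannot be
dropped. In App.~\ref{app:pn} we show that the nonlinear terms also agree with
general relativity at first post-Newtonian order, which fixes the other seven
PPN parameters. Thus the solar system tests at this order, the speed of
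gravitational waves, and \v{C}erenkov radiation all allow $F$ as large as
$0.6\,\MP$.

\subsection{Remaining Constraints}

In a flat homogeneous universe with a comoving frame and constant $\varphi$, the
only new term that survives is $\theta^2$. As in Einstein-aether theory
\cite{CL}, it rescales the Newton constant in the Friedmann equation:
\begin{equation}
\frac{G_{\rm cos}}{G_N}=\frac{1+\epsilon/2}{1+3\lambda}.
\end{equation}
The nucleosynthesis limit $|G_{\rm cos}/G_N-1|\lesssim1/8$ used in
Ref.~\cite{OMW} allows $\lambda=0.04$, or $F\simeq5\times10^{17}\GeV$. This is
forty times the corresponding weak-field limit in Einstein-aether theory. A
limit of $3\%$ would still allow $F\simeq2\times10^{17}\GeV$.

Gravitational waves couple to matter with strength $G_T=1/(8\pi M^2)$, so
$G_T/G_N=1+\epsilon/2$. An enhancement of this kind cannot be avoided. In any
isotropic two-derivative theory of a frame, the transverse shift enters only
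through $\sigma_{ij}$ and $\Omega_I$. Write the kinetic term of the rotational
Goldstone bosons as $\frac12F_R^2\,\Omega^2$, with $F_R^2>0$. The coefficient of
$\frac14k^2n^2$ is then $Z_T+\frac12F_R^2$. If the vacuum is stable and there
are no other helicity-2 fields, the argument for Eq.~(\ref{s2}) gives
\begin{equation}
\frac{G_T}{G_N}\ge\Delta_T\,\big(1+4\pi G_TF_R^2\big),\qquad
G_T=\frac1{8\pi Z_T}.\label{C}
\end{equation}
Our model has $F_R^2=\epsilon M^2$ and saturates this bound. Radiation damping
therefore limits $\epsilon$. We may take $\epsilon$ as small as we like at fixed
$F$, although the cutoff of the effective theory is then expected to fall below
$F$.

Finally, $\Phi-\Psi$ does not vanish at the next order in the potentials, so the
model departs from general relativity at second post-Newtonian order. Neutron
stars should have preferred-frame parameters of order $\lambda$ times a power of
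their compactness. The limits on these parameters are very tight, especially for
solitary pulsars \cite{Shao}, and they may well remove the gain found above. We
have not computed these effects, and we do not claim that the model passes
pulsar tests.

\section{Conclusions}
\label{sec:concl}

We have replaced the model-by-model limits on the scale of spontaneous Lorentz
breaking with two sharp inequalities, Eqs.~(\ref{A}) and (\ref{B}). The first
holds in every stable two-derivative theory in which tensor fields break boosts
alone. With present data and the assumptions of Sec.~\ref{sec:bounds} it gives
$F\lesssim2\times10^{16}\GeV$. The gauged ghost condensate and Einstein-aether
theory are extremal in this class, so the gain achieved by gauging ghost
condensation cannot be repeated by adding more tensor fields.

The limit can be evaded by changing the symmetry breaking pattern. The theory in
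Eq.~(\ref{model}) breaks boosts at a scale comparable to the Planck mass, while
reproducing both the first post-Newtonian dynamics and the wave speed of general
relativity. The main open problem is to compute the response of neutron stars in
this theory and its relatives.

\appendix

\section{Conventions and Comparison with the Literature}
\label{app:lit}

For a theory derived from an action, the PPN metric in the preferred frame
\cite{Will} is, to first order in $G_N$,
\begin{equation}
\begin{gathered}
h_{00}=2U+2\gamma U_S,\qquad h_{ij}=2\gamma U\delta_{ij},\\
h_{0i}=-\tfrac12(4\gamma+3+\alpha_1-\alpha_2)U_i-\tfrac12(1+\alpha_2)W_i .
\end{gathered}
\end{equation}
We use a gauge in which the Whitehead parameter multiplies only terms of order
$G_N^2$. The potentials $(U,U_S,U_i)$ equal $4\pi G_N(\rho,S,j_i)/k^2$, and
$W_i$ is $U_i$ with the sign of its longitudinal part reversed. Substituting
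into $\cA=\frac14h_{\mu\nu}T^{\mu\nu}$ gives Eqs.~(\ref{amp}) and
(\ref{Deltas}).

In the usual notation for Einstein-aether theory \cite{twist},
\begin{equation}
Z_T=(1-c_\sigma)Z_0,\quad Z_C=(1+\tfrac12c_\theta)Z_0,\quad
F^2=c_aZ_0,\quad\kappa=c_\omega Z_0 .
\end{equation}
Then $f=c_a/(2-c_a)$, and
\begin{equation}
c_T^2=\frac1{1-c_\sigma},\qquad
c_S^2=\frac{(c_\theta+2c_\sigma)(2-c_a)}{3c_a(1-c_\sigma)(2+c_\theta)} .
\end{equation}
The PPN parameters of Ref.~\cite{FJ} correspond to
\begin{align}
\Delta_T&=\frac{c_T^2}{1+f}
\left(1-\frac{c_\sigma^2}{c_\sigma+c_\omega-c_\sigma c_\omega}\right),\\
\Delta_L&=1-\frac{(c_a-2c_\sigma)(c_\theta+c_a)}{(2-c_a)(c_\theta+2c_\sigma)} .
\end{align}
The first expression obeys Eq.~(\ref{A}), since its denominator is positive by
helicity-1 stability. The second is identically equal to the right-hand side of
Eq.~(\ref{B}).

For the gauged ghost condensate at small $g$, one has $F=M/g$ and
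$c_S^2=\alpha g^2$ in the notation of Ref.~\cite{CLMT}. With $\gamma=c_T=1$,
equality in Eq.~(\ref{lin}) gives
\begin{equation}
\alpha_1=-\frac{4F^2}{\MP^2},\qquad
\alpha_2=\frac{F^2}{2\MP^2}\left(\frac1{c_S^2}-1\right).
\end{equation}
For $c_S\ll1$ we recover their result $\alpha_2=M^2/(2\alpha g^4\MP^2)$. The
nonzero $\alpha_1$, which is absent from their analysis, agrees with
Ref.~\cite{FJ}.

\section{Nonlinear Post-Newtonian Terms}
\label{app:pn}

We compute the action for matter obtained by solving for the gravitational
fields, as in Ref.~\cite{DEF}. Extend the variables of Sec.~\ref{sec:eft} to
\begin{equation}
ds^2=-e^{2\Phi}dt^2+e^{-2\Psi}(\delta_{ij}+t_{ij})(dx^i+N^idt)(dx^j+N^jdt),
\qquad N^i=n_i+\partial_iB .
\end{equation}
Let $w$ be a typical velocity in the preferred frame, so that
$\partial_t\sim w\nabla$. The fields $\Phi$, $\Psi$ and $\varphi$ are of order
$w^2$. The shift and $v$ are at most of order $w^3$, and $t_{ij}$ and $r$ are at
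most of order $w^4$. The Newtonian action is of order $w^4$, and we need the
action through order $w^6$.

The fields $t_{ij}$ and $r$ do not mix with $\Phi$, $\Psi$ or $\varphi$ at
quadratic order, so they do not contribute. Gravitational terms containing the
shift, $v$ or a time derivative are needed only at quadratic order. Together
with the coupling of the shift to $j_i$, they produce the $\Delta_T$ and
$\Delta_L$ terms of Eq.~(\ref{amp}). We have seen that these agree with general
relativity.

The remaining gravitational terms involve only $\Phi$, $\Psi$ and $\varphi$,
without time derivatives. For such configurations $e_I=e^\Psi\partial_I$,
$a_I=e^\Psi\partial_I\Phi$ and $A_I=e^\Psi\partial_I\Psi$, while $\theta$,
$\varpi$, $\Omega$ and $\nu$ vanish. Up to a total derivative,
Eq.~(\ref{model}) is then exactly
\begin{equation}
\begin{aligned}
\sqrt{-g}\,\cL=e^{\Phi-\Psi}\Big\{&\MP^2\big[(\nabla\Psi)^2
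-2\nabla\Phi\cdot\nabla\Psi\big]\\
&+\tfrac12\lambda M^2\big([\nabla(\Phi-\Psi)]^2
-4[\nabla(\Psi-\varphi)]^2\big)\Big\}.
\end{aligned}
\end{equation}
The first line is the Einstein-Hilbert term with Newton constant $G_N$. The
action of order $w^4$ is stationary on the Newtonian solution, so through order
$w^6$ we may evaluate everything on that solution. By Eq.~(\ref{static}) it has
$\Phi=\Psi=\varphi$, and the second line vanishes.

The matter action is the same functional of the metric as in general relativity.
The complete first post-Newtonian action for weakly self-gravitating matter
therefore coincides with that of general relativity. In particular $\beta=1$,
and the Whitehead parameter, $\alpha_3$ and $\zeta_1,\ldots,\zeta_4$ all vanish.

\begin{thebibliography}{99}

\bibitem{ghost} N.~Arkani-Hamed, H.-C.~Cheng, M.~A.~Luty and S.~Mukohyama,
JHEP 05 (2004) 074; N.~Arkani-Hamed, H.-C.~Cheng, M.~A.~Luty, S.~Mukohyama and
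T.~Wiseman, JHEP 01 (2007) 036.

\bibitem{CLMT} H.-C.~Cheng, M.~A.~Luty, S.~Mukohyama and J.~Thaler,
JHEP 05 (2006) 076, hep-th/0603010.

\bibitem{JM} T.~Jacobson and D.~Mattingly, Phys.\ Rev.\ D 64 (2001) 024028.

\bibitem{EJ} C.~Eling and T.~Jacobson, Class.\ Quant.\ Grav.\ 23 (2006) 5643.

\bibitem{FJ} B.~Z.~Foster and T.~Jacobson, Phys.\ Rev.\ D 73 (2006) 064015.

\bibitem{GW} B.~P.~Abbott et al., Astrophys.\ J.\ Lett.\ 848 (2017) L13.

\bibitem{OMW} J.~Oost, S.~Mukohyama and A.~Wang, Phys.\ Rev.\ D 97 (2018)
124023, arXiv:1802.04303.

\bibitem{Gupta} T.~Gupta et al., Class.\ Quant.\ Grav.\ 38 (2021) 195003.

\bibitem{Vaglio} M.~Vaglio et al., ``Constraints on Einstein-aether gravity from
the precision timing of PSR J1738+0333,'' arXiv:2605.01436.

\bibitem{KKS} M.~Kidnew, A.~Kovachik and S.~Sibiryakov, ``Black hole sensitivity
in Einstein-aether theory,'' arXiv:2610.00503.

\bibitem{BPS} D.~Blas, O.~Pujol\`as and S.~Sibiryakov, JHEP 04 (2011) 018.

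\bibitem{vDV} H.~van Dam and M.~Veltman, Nucl.\ Phys.\ B 22 (1970) 397.

\bibitem{zoo} A.~Nicolis, R.~Penco, F.~Piazza and R.~Rattazzi,
JHEP 06 (2015) 155, arXiv:1501.03845.

\bibitem{Kohler} C.~Kohler, ``Gravity with a dynamical spinning aether,''
arXiv:2109.03700.

\bibitem{LMWZ} K.~Lin, S.~Mukohyama, A.~Wang and T.~Zhu,
Phys.\ Rev.\ D 89 (2014) 084022, arXiv:1310.6666.

\bibitem{CCWZ} C.~G.~Callan, S.~Coleman, J.~Wess and B.~Zumino,
Phys.\ Rev.\ 177 (1969) 2247.

\bibitem{twist} T.~Jacobson, Phys.\ Rev.\ D 89 (2014) 081501.

\bibitem{Cassini} B.~Bertotti, L.~Iess and P.~Tortora, Nature 425 (2003) 374.

\bibitem{LLR} J.~M\"uller, K.~Nordtvedt and D.~Vokrouhlick\'y,
Phys.\ Rev.\ D 54 (1996) R5927.

\bibitem{Nordtvedt} K.~Nordtvedt, Astrophys.\ J.\ 320 (1987) 871.

\bibitem{EMS} J.~W.~Elliott, G.~D.~Moore and H.~Stoica, JHEP 08 (2005) 066.

\bibitem{CL} S.~M.~Carroll and E.~A.~Lim, Phys.\ Rev.\ D 70 (2004) 123525.

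\bibitem{Shao} L.~Shao et al., Class.\ Quant.\ Grav.\ 30 (2013) 165019.

\bibitem{Will} C.~M.~Will, Living Rev.\ Rel.\ 17 (2014) 4.

\bibitem{DEF} T.~Damour and G.~Esposito-Far\`ese,
Phys.\ Rev.\ D 53 (1996) 5541.

\end{thebibliography}

\end{document}
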